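\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Hv}{\overrightarrow{H}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[On Chen's conjecture in arbitrary codimension]{On Chen's biharmonic conjecture in arbitrary codimension: analytic varieties and Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a biharmonic submanifold of Euclidean or hyperbolic space is minimal if it lies in a real algebraic variety, or more generally in a closed real analytic set, of the same dimension. The dimension, the codimension and the singularities of the variety are arbitrary. We also show that Chen's conjecture is false in infinite codimension, even in its global version: Hilbert space contains a complete, bounded, embedded biharmonic surface whose mean curvature vanishes nowhere.
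\end{abstract}

\maketitle

\section{Introduction}

A map $\phi$ between Riemannian manifolds is biharmonic if it is stationary for the bienergy
\[
E_2(\phi)=\frac12\int_M|\tau(\phi)|^2v_g,\qquad \tau(\phi)=\trace\nabla d\phi .
\]
Let $\E^N(c)$ be the simply connected space form of curvature $c$. The tension field of an isometric immersion $M^n\to\E^N(c)$ is $n\Hv$, where $\Hv$ is the mean curvature vector field. The immersion is biharmonic exactly when
\begin{equation}\label{bih}
\trace\tilde\nabla^2\Hv+nc\Hv=0,
\end{equation}
where $\tilde\nabla$ is the ambient connection. Minimal submanifolds solve \eqref{bih}, and the other solutions are called proper biharmonic. In Euclidean space the equation says that the components of $\Hv$ are harmonic functions. The central problem of the subject was posed by B.-Y. Chen \cite{Chen}.

\smallskip
{\bf Chen's conjecture}: {\em Every biharmonic submanifold of $\E^N$ is minimal.}
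\smallskip

Caddeo, Montaldo and Oniciuc \cite{CMO} proposed the same statement for ambient spaces of non-positive curvature. Ou and Tang \cite{OT} found counterexamples with non-constant curvature, which leaves the following question for space forms.

\smallskip
{\bf Generalized Chen's conjecture in hyperbolic space}: {\em Every biharmonic submanifold of $\mathbb H^N$ is minimal.}
\smallskip

Most of the work on these conjectures concerns hypersurfaces. Low dimensions were treated in \cite{HV,FHZ1,FHZ2}, and hypersurfaces with constant scalar curvature were studied by Fu \cite{Fu} and by Fu and Hong \cite{FH}. In 2026 the hypersurface case was settled in all dimensions, by Abraham for $c=0$ (see the account in \cite{FHY1}) and by Fu, Hong and Yang \cite{FHY1} for $c\le0$.

Much less is known in higher codimension. The local results assume a special structure. They cover, for instance, pseudo-umbilical submanifolds with $n\ne4$ \cite{Dim}, simple rotational surfaces in $\E^4$ \cite{M2}, Wintgen ideal submanifolds with $n\geq3$ \cite{M3}, submanifolds with parallel normalized mean curvature vector field, and surfaces in $\E^4(c)$ with flat normal bundle \cite{FHY2}. The results closest to ours are global. Akutagawa and Maeta \cite{AM} proved that properly immersed biharmonic submanifolds of $\E^N$ are minimal, and Maeta \cite{M1} extended this to $\mathbb H^N$. The global version of Chen's conjecture \cite{AM} asks whether completeness is enough.

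This paper contains two results. The first is that both conjectures hold for every $n$-dimensional submanifold, however small, of a closed real analytic set $V\subset\E^N(c)$ of dimension $n$ (Theorems \ref{main} and \ref{alg}). In particular, {\em neither conjecture has an algebraic counterexample, in any dimension or codimension}. No assumption is made on the second fundamental form or on the normal bundle.

For nonsingular $V$ this follows from \cite{AM,M1}, so the difficulty lies in the singularities. We show that a biharmonic sheet of $V$ continues analytically through singularities of codimension one. Singularities of codimension at least three are removable for the differential inequality satisfied by $|\Hv|$. In codimension two that inequality does have singular solutions, and the main step is to show that the orthogonality of $\Hv$ to the submanifold prevents $\Hv$ from blowing up there. Analytic continuation is also the principle behind \cite{FHY1,FHY2}, where it is applied to a system of ordinary differential equations. No such system is available here.

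The second result is that {\em Chen's conjecture is false in Hilbert space}. For every $n\ge2$ we construct a complete embedded proper biharmonic $n$-dimensional submanifold of $\ell^2$ (Theorem \ref{hilbert}). As far as we know, these are the first proper biharmonic submanifolds of a flat space with positive definite metric; for indefinite metrics see \cite{CI}. It follows that any proof of Chen's conjecture, or of its global version, has to use that the codimension is finite. We do not settle the conjectures for general submanifolds of finite codimension.

\section{Preliminaries}

We normalize $c$ to be $0$ or $-1$. We regard $\E^N(c)$ as $\R^N$, or as the unit ball of $\R^N$, with the metric $\bar g=e^{2u}\langle\,,\rangle$. The function $u$ is analytic, and $u=0$ if $c=0$.

Let $X:M^n\to\E^N(c)$ be a biharmonic immersion. The symbols $h$, $\nabla$ and $\Delta=\operatorname{div}\nabla$ denote the second fundamental form, the connection and the Laplacian induced by the {\em Euclidean} metric, while $\bar\Delta$ is the Laplacian induced by $\bar g$. We write $\Pi$ for the orthogonal projection onto the normal space, and $v^\top=v-\Pi v$. Put
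\[
\Phi=ne^{2u}\Hv:M\to\R^N,\qquad f=n|\Hv|_{\bar g}.
\]
The formula for the mean curvature under a conformal change gives
\begin{equation}\label{eq1}
\trace h=\Delta X=\Phi+n\Pi(Du),\qquad \langle\Phi,dX\rangle=0 .
\end{equation}
If we write out \eqref{bih} with the Christoffel symbols of $\bar g$ and use \eqref{eq1} to eliminate $\Delta X$, we obtain
\begin{equation}\label{eq2}
\Delta\Phi=L_1(d\Phi)+L_2(\Phi)+L_3(\Phi,\Phi).
\end{equation}
Here $L_1,L_2$ are linear and $L_3$ is bilinear, with coefficients that are analytic functions of $X$ and $\Pi$. For $c=0$ the equations are simply $\Delta X=\Phi$ and $\Delta\Phi=0$. On a graph $X(x)=(x,\varphi(x))$ we have
\begin{equation}\label{graph}
\Delta X=\Pi(g^{ij}\partial_i\partial_jX),\qquad
\Delta=g^{ij}\partial_i\partial_j+(\Delta x^i)\partial_i,
\end{equation}
where the $\Delta x^i$ are the first $n$ components of $\Delta X$.

The next lemma is a form of the comparison argument of \cite{AM,M1}. Let $B_R$ be the geodesic ball of radius $R$ about $o\in\E^N(c)$, and let $d$ be the distance from $o$.

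\begin{lemma}\label{barrier}
Put $\psi=8nR/(R^2-d^2)$. Let $w=\max(f-\psi\circ X,0)$ on $X^{-1}(B_R)$ and $w=0$ elsewhere. Then $w$ is locally Lipschitz on $M$, and
\begin{equation}\label{sub}
\bar\Delta w\ge\frac1{2n}f^3\,\mathbf 1_{\{w>0\}}
\end{equation}
in the weak sense. If $X^{-1}(\overline{B_R})$ is compact, then $f\le 8n/R$ on $X^{-1}(o)$.
\end{lemma}

\begin{proof}
The shape operator of $n\Hv$ has trace $f^2$, so its squared norm is at least $f^4/n$. Hence the inner product of \eqref{bih} with $\Hv$ gives
\[
\bar\Delta f\ge f^3/n+n|c|f\qquad\text{where } f>0 .
\]
On $B_R$ the gradient of $d^2$ has length at most $2R$, and its Hessian is at most $2(1+|c|R)\bar g$. With $a=8n$, we obtain on $\{w>0\}$
\[
\bar\Delta(\psi\circ X)\le\frac{2n+8}{a^2}\psi^3+\frac{2n|c|}a\psi^2+\frac2a\psi^2f
\le\frac{26}{64n}f^3+\frac{|c|}4f^2 .
\]
Since $f^2/4\le f^3/(64n)+nf$, we have $\bar\Delta w\ge f^3/(2n)$ on $\{w>0\}$. The function $w$ vanishes near $X^{-1}(\partial B_R)$, so Kato's inequality gives \eqref{sub}. If $X^{-1}(\overline{B_R})$ is compact, then $w$ attains its maximum, which cannot be positive.
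\end{proof}

We call a set or a map {\em definable} if it is globally subanalytic. Bounded subanalytic sets are definable, as is the restriction of an analytic function to a closed ball in its domain. Definability is preserved by Boolean operations, closures, projections, suprema and differentiation. Definable sets have finite stratifications by analytic manifolds, and a definable family of nonempty sets has a definable section. See \cite{DM} for these facts. We recall three more.

\begin{itemize}
\item[(S1)] (Kurdyka \cite{Ku}.) A bounded definable subset of $\R^N$ of dimension at most $n$ is the disjoint union of a definable set of dimension less than $n$ and finitely many graphs. Each of these is, in suitable orthonormal coordinates, the graph of a Lipschitz analytic definable map on a connected open subset of $\R^n$.

\item[(S2)] (Paw\l ucki \cite{Pa}.) Let $Y$ be a definable analytic manifold, and let $F(y,t)$ be a definable map, defined for $y\in Y$ and small $t>0$. Near each point of $Y$ outside a closed definable subset of smaller dimension, $F$ has a {\em Puiseux expansion}
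\[
F(y,t)=\sum_{j\ge j_0}F_j(y)\,t^{j/q}.
\]
This means that $\sigma^{-j_0}F(y,\sigma^q)$ extends analytically across $\sigma=0$. In particular the expansion can be differentiated term by term.

\item[(S3)] (See \cite{YC}.) A bounded definable set of dimension $k$ can be covered by $C\delta^{-k}$ balls of radius $\delta\le1$. Its $k$-dimensional volume in any ball of radius $\delta$ is at most $C\delta^k$.
\end{itemize}

A set of negative dimension is understood to be empty. An {\em analytic subset} of an open set $\Omega$ is a relatively closed subset which is locally the zero set of a real analytic function.

\section{Biharmonic submanifolds of analytic sets in $\E^N(c)$}

Let $V$ be an analytic subset of dimension $n$ of an open set $\Omega\subset\E^N(c)$. Fix an open geodesic ball $B$ with $\overline B\subset\Omega$. On $B$ the metric $\bar g$ is comparable with the Euclidean metric, and $f$ is comparable with $|\Phi|$.

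Decompose $V\cap B$ as in (S1). Let $\Gamma_1,\dots,\Gamma_k$ be those graphs which are biharmonic, and let $U$ be their union. We will use the following observation.

\begin{itemize}
\item[$(*)$] If $M^n\to V\cap B$ is a biharmonic immersion, then every point of a dense open subset of $M$ has a neighborhood which is mapped diffeomorphically onto an open subset of some $\Gamma_i$.
\end{itemize}

Indeed, $V\cap B$ is the union of the graphs in (S1) and finitely many manifolds of smaller dimension. These sets are locally closed, so every nonempty open subset of $M$ has a nonempty open subset mapped into one of them. That set must be a graph. It contains an open biharmonic piece, so it is biharmonic by analyticity.

We first deal with singularities of codimension one.

\begin{lemma}\label{one}
There are a compact definable set $Z$ with $\dim Z\le n-2$, an $n$-manifold $\hat M$ without boundary, and a biharmonic immersion $X:\hat M\to B\setminus Z$ which is a proper map, such that the disjoint union of the $\Gamma_i\setminus Z$ is an open subset of full measure in $\hat M$.
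\end{lemma}

\begin{proof}
Let $\Gamma_i$ be the graph of the Lipschitz map $\varphi$ on $D\subset\R^n$, and extend $\varphi$ continuously to $\overline D$. Outside a compact definable set $E_i\subset\partial D$ of dimension at most $n-2$, the set $\partial D$ is an analytic hypersurface, and $D$ consists locally of one or both of its sides. On such a side we use the analytic coordinates $(y,t)$, where $y\in\partial D$ is the nearest point and $t>0$ is the distance to it. By (S2), after enlarging $E_i$, the map $\varphi$ has a Puiseux expansion on each side near each point of $\partial D\setminus E_i$.

We claim that all exponents in this expansion are integers. Otherwise let $a(y)t^\omega$ be the first nonzero term with $\omega\notin\mathbb Z$. Since $\varphi$ is Lipschitz, $\omega>1$. Let $\mathcal A$ denote any expression which is analytic in $(y,t)$ across $t=0$. Then $g^{ij}$ and $\Pi$ have the form $\mathcal A+O(t^{\omega-1})$. Let $\Pi_0$ and $\kappa>0$ be the values of $\Pi$ and $g^{ij}\partial_it\,\partial_jt$ at $t=0$. The vector $\xi=\Pi_0(0,a)$ is nonzero wherever $a$ is nonzero, because the limiting tangent plane is a graph. By \eqref{eq1} and \eqref{graph},
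\begin{align*}
\Phi&=\mathcal A+\omega(\omega-1)\kappa\,\xi\,t^{\omega-2}+o(t^{\omega-2}),\\
g^{ij}\partial_i\partial_j\Phi&=\mathcal A+\omega(\omega-1)(\omega-2)(\omega-3)\kappa^2\xi\,t^{\omega-4}+o(t^{\omega-4}).
\end{align*}
The term $(\Delta x^i)\partial_i\Phi$ and the right side of \eqref{eq2} have the form $\mathcal A+O(t^{\omega-3})+O(t^{2\omega-5})$. As $2\omega-5>\omega-4$, nothing in \eqref{eq2} cancels the term in $t^{\omega-4}$. This proves the claim.

Thus the graph over each side extends analytically across $t=0$. Near a boundary point lying in $B$, the extension is biharmonic and is contained in $V$, by analyticity. By $(*)$ it is contained in $\overline U$.

Let $Z$ be the union over $i$ of the graphs over the sets $E_i$. We have shown that, in a neighborhood of any point of $B\setminus Z$, the set $\overline U$ is a finite union of closed embedded analytic biharmonic $n$-manifolds, which we call sheets. Let $\hat M$ be the space of germs of analytic $n$-dimensional submanifolds contained in $\overline U$, at points of $B\setminus Z$. Let $X$ send a germ to its base point. By the identity theorem $\hat M$ is a Hausdorff manifold, and every germ is the germ of one of the sheets. Since there are locally finitely many sheets, $X$ is a proper map. In a small piece of a sheet, the points whose germ is not a germ of some $\Gamma_i$ form a definable set. This set is nowhere dense by $(*)$, so it has measure zero.
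\end{proof}

For singularities of codimension two we need a result on surfaces. It will be applied to a slice transverse to $Z$.

\begin{lemma}\label{surface}
Let $X:\Sigma\to\{x\in\R^N:0<|x|<\varepsilon\}$ be a properly immersed surface, let $r=|X|$, and let $\Phi$ be a smooth normal vector field on $\Sigma$. Suppose that, for some $\delta>0$ and $0<\alpha\le1$,
\begin{gather}
h=O(r^{-1}),\qquad \Pi X=O(r^{1+\delta}),\label{s1}\\
\Delta X=\Phi+O(1),\qquad \Phi=O(r^{-\alpha}),\qquad\Delta\Phi=O(r^{-\alpha-1}),\label{s2}
\end{gather}
where $h,\Pi,\Delta$ refer to $\Sigma$. Then $\Phi=o(r^{-\alpha})$ as $r\to0$.
\end{lemma}

\begin{proof}
By \eqref{s1}, $|\nabla r|^2=1+O(r^{2\delta})$. So the part of $\Sigma$ where $r$ is small is a finite union of annuli, and we may work on one of them.

{\em Step 1. Conformal coordinates.} From \eqref{s1} we get $\Delta r^2=4+O(r^\delta)$. Hence, for small $r$,
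\[
\Delta\log r=O(r^{\delta-2}),\qquad \Delta r^\delta\ge\tfrac12\delta^2r^{\delta-2}.
\]
For a large constant $C_0$, the function $\log r+C_0r^\delta$ is therefore subharmonic, and $\log r-C_0r^\delta$ is superharmonic. Represent the annulus conformally as a ring in the $z$-plane, with $r\to0$ at the inner end. The circular means of $\log r+C_0r^\delta$ are convex in $\log|z|$ and tend to $-\infty$ at that end. So the inner radius is $0$.

For each small $r_0$, Perron's method gives a harmonic function on $\{r<r_0\}$ lying between the subharmonic function $\log r-C_0(r_0^\delta-r^\delta)$ and the superharmonic function $\log r+C_0(r_0^\delta-r^\delta)$. By B\^ocher's theorem it is the sum of $\beta\log|z|$, with $\beta>0$, and a function continuous at $z=0$. The number $\beta$ does not depend on $r_0$, since $\log r-\beta\log|z|$ is bounded. Letting $r_0\to0$, we see that $\log r-\beta\log|z|$ has a limit at $z=0$. After rescaling $z$, this limit is $0$.

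Write $z=e^{s+i\theta}$ and $\rho=\log r-\beta s$. Then $\rho\to0$ and $r^2\Delta\rho\to0$. Since $h=O(r^{-1})$, the interior gradient estimate on discs of radius comparable to $r$ gives $r|\nabla\rho|\to0$. Hence the induced metric is $\lambda(ds^2+d\theta^2)$, where, as $s\to-\infty$,
\begin{equation}\label{conf}
r=(1+o(1))e^{\beta s},\qquad\lambda=|\nabla s|^{-2}=(\beta^2+o(1))e^{2\beta s}.
\end{equation}

{\em Step 2. Expansion of $\Phi$.} Put $\kappa=\alpha\beta\in(0,\beta]$ and $\Delta_0=\partial_s^2+\partial_\theta^2$. Choose $\mu\notin\mathbb Z$ with
\[
\beta-2\kappa<\mu<\beta-\kappa .
\]
Then $\mu>-\kappa$. By \eqref{s2} and \eqref{conf}, $\Phi=O(e^{-\kappa s})$ and $\Delta_0\Phi=O(e^{(\beta-\kappa)s})=O(e^{\mu s})$.

The equation $\Delta_0\Psi=\Delta_0\Phi$ has a solution $\Psi=O(e^{\mu s})$ on a half-cylinder $s<s_0$. To see this, solve for each Fourier mode $e^{ij\theta}$ separately. For $|j|>|\mu|$, the kernel $-e^{-|j||s-\sigma|}/(2|j|)$ gives a solution bounded by $Ce^{\mu s}/(j^2-\mu^2)$, and these bounds are summable. For the finitely many remaining modes, use variation of constants from $-\infty$ if $\mu>0$, and from $s_0$ if $\mu<0$. Expanding the harmonic map $\Phi-\Psi$, we obtain
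\begin{equation}\label{exp}
\Phi=\sum_{j\in\mathbb Z,\ -\kappa\le j<\mu}e^{js}b_j(\theta)+s\,b_*+O(e^{\mu s}),
\end{equation}
where the $b_j$ are periodic with $b_j''=-j^2b_j$, and $b_*$ is constant. The lemma follows unless $\kappa$ is an integer and $b_{-\kappa}\not\equiv0$. Assume that this is the case.

{\em Step 3. Orthogonality.} Put $F_j(s)=\int_0^{2\pi}\langle X,b_j\rangle\,d\theta$. Define $F_*$ in the same way from $b_*$; it satisfies the estimates below with $j=0$. By \eqref{conf}, both $F_j$ and $F_j'$ are $O(e^{\beta s})$. The equation $\Delta_0X=\lambda(\Phi+O(1))$ gives
\begin{equation}\label{ode}
F_j''-j^2F_j=O(e^{(2\beta-\kappa)s}),\qquad
F_{-\kappa}''-\kappa^2F_{-\kappa}=(c_0+o(1))e^{(2\beta-\kappa)s},
\end{equation}
where $c_0=\beta^2\int_0^{2\pi}|b_{-\kappa}|^2d\theta>0$.

If $\kappa=\beta$, the bounded function $e^{-\beta s}(F_{-\kappa}'+\beta F_{-\kappa})$ has derivative $c_0+o(1)$, which is impossible. Hence $\kappa<\beta$, and so $|j|<\beta$ for every index in \eqref{exp}. Therefore $e^{\mp js}(F_j'\pm jF_j)\to0$ as $s\to-\infty$. Integrating the derivatives of these two functions, we find
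\[
F_j'(s)=\int_{-\infty}^s\cosh\big(j(s-\sigma)\big)\,(F_j''-j^2F_j)(\sigma)\,d\sigma .
\]
By \eqref{ode}, $F_j'=O(e^{(2\beta-\kappa)s})$ for all these $j$, and $F_{-\kappa}'=(c_1+o(1))e^{(2\beta-\kappa)s}$ with $c_1>0$. Since $\Phi$ is normal and $|X_s|=O(e^{\beta s})$, \eqref{exp} gives
\[
0=\int_0^{2\pi}\langle\Phi,X_s\rangle\,d\theta=\sum_je^{js}F_j'+sF_*'+O(e^{(\mu+\beta)s}).
\]
As $\mu+\beta>2\beta-2\kappa$, the right side equals $(c_1+o(1))e^{(2\beta-2\kappa)s}$. This is a contradiction.
\end{proof}

We return to the immersion of Lemma \ref{one}. Let $Z'$ be the set of points $p\in Z\cap B$ such that $\Phi$ is unbounded on the preimage in $\hat M$ of every neighborhood of $p$. This set is closed in $B$. It is definable, because the condition can be tested on $U$.

\begin{lemma}\label{two}
The set $Z'$ has dimension at most $n-3$.
\end{lemma}

\begin{proof}
Suppose not. Then, near some point, $Z$ and $Z'$ both coincide with an analytic submanifold $Y$ of dimension $n-2$. Let $\pi$ be the Euclidean nearest point projection onto $Y$, and let $r$ be the Euclidean distance to $Y$. We work in the part $\mathcal N$ of $\hat M$ where $\pi(X)\in Y$ and $0<r<\varepsilon$. By {\em shrinking} we mean replacing $Y$ by a nonempty open subset and decreasing $\varepsilon$. This will be done finitely many times.

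{\em Step 1. The growth of $\Phi$.} Lemma \ref{barrier}, applied to balls of radius comparable to $r$ which miss $Z$, gives $\Phi=O(r^{-1})$. Let $F\ge0$ be continuous on $\mathcal N$ and definable on $U\cap\mathcal N$. Denote by $m_F(y,t)$ its supremum over the fiber $U\cap\{\pi=y,\ r=t\}$, with the value $0$ if the fiber is empty. The function $m_F$ is definable, and it is finite because $X$ is a proper map.

Apply (S2) to $m_{|\Phi|}$. Since $\Phi$ is unbounded near every point of $Y$, after shrinking there is $\alpha\in(0,1]$ with
\begin{equation}\label{growth}
C^{-1}t^{-\alpha}\le m_{|\Phi|}(y,t)\le Ct^{-\alpha}\qquad(y\in Y,\ 0<t<\varepsilon).
\end{equation}
In particular all fibers are nonempty, and $\Phi=O(r^{-\alpha})$ on $\mathcal N$.

{\em Step 2. Wings.} We use a device familiar from Whitney's wing lemma. For $F$ as above, choose a definable map $W$ such that $W(y,t)$ lies in the fiber over $(y,t)$ and $F(W)\ge m_F/2$. We call $W$ a wing. A bound $F(W)=O(t^\nu)$ implies $F=O(r^\nu)$ on $U\cap\mathcal N$, and hence on $\mathcal N$ by continuity. So it suffices to prove such a bound along an arbitrary wing, after shrinking.

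By (S2) we may assume that $W$ takes values in one $\Gamma_i$, and that $W$, $\Pi\circ W$ and $\Phi\circ W$ have Puiseux expansions. Since $|W-y|=t$, we have
\[
W=y+te(y)+O(t^{1+\delta})
\]
for some $\delta\in(0,1]$, where $e(y)$ is a unit normal of $Y$. For a unit vector $v\in T_yY$, let $\partial_v$ and $\partial_v^2$ be the directional derivatives in a fixed chart of $Y$. Termwise differentiation gives
\begin{gather}
\partial_vW=v+O(t),\qquad\partial_v^2W=O(1),\qquad\partial_tW=e+O(t^\delta),\label{w1}\\
\partial_v(\Pi\circ W)=O(1),\qquad\partial_t(\Pi\circ W)=O(t^{-1}),\qquad
\partial_v^2(\Phi\circ W)=O(t^{-\alpha}).\label{w2}
\end{gather}

The vectors $\partial_vW$ and $\partial_tW$ are tangent to $\hat M$. Hence \eqref{w1} yields $\Pi v=O(t)$, $v^\top=\partial_vW+O(t)$ and $\Pi(W-y)=O(t^{1+\delta})$. Since $h(\xi,\zeta)=-(\partial_\xi\Pi)\zeta$ for tangent vectors $\xi,\zeta$, \eqref{w2} yields $h(\partial_vW,\cdot)=O(1)$ and $h(\partial_tW,\cdot)=O(t^{-1})$. As $v$ runs through an orthonormal basis of $T_yY$, the vectors $\partial_vW$ and $\partial_tW$ form an almost orthonormal basis of a hyperplane in the tangent space of $\hat M$. The one remaining entry of $h$ is $O(t^{-1})$, because $\trace h=O(t^{-1})$ by \eqref{eq1}. After shrinking, we conclude that on $\mathcal N$, for all unit vectors $v\in T_{\pi(X)}Y$,
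\begin{equation}\label{est1}
\begin{gathered}
h=O(r^{-1}),\qquad h(v^\top,v^\top)=O(1),\\
\Pi v=O(r),\qquad\Pi(X-\pi(X))=O(r^{1+\delta}).
\end{gathered}
\end{equation}

By the first bound, $\hat M$ is near each point of $\mathcal N$ a graph over a disc of radius comparable to $r$, with bounded $C^2$ norm after rescaling by $1/r$. By \eqref{graph}, and since $r\Phi$ is bounded, the rescaled equation \eqref{eq2} is a linear elliptic system for $\Phi$ with Lipschitz leading coefficients and bounded lower order coefficients. The interior $W^{2,p}$ estimate bounds $\nabla\Phi$. All coefficients are then Lipschitz, and the Schauder estimate applies. Thus
\begin{equation}\label{est2}
\nabla\Phi=O(r^{-\alpha-1}),\qquad\nabla^2\Phi=O(r^{-\alpha-2}),\qquad\Delta\Phi=O(r^{-\alpha-1}),
\end{equation}
where the last bound comes from \eqref{eq2}. Along any wing, \eqref{w1}, \eqref{w2} and \eqref{est2} give
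\[
\nabla^2\Phi(\partial_vW,\partial_vW)=\partial_v^2(\Phi\circ W)-d\Phi\big((\partial_v^2W)^\top\big)=O(t^{-\alpha-1}).
\]
Replacing $\partial_vW$ by $v^\top$ changes the left side by $O(t)|\nabla^2\Phi|$. After shrinking once more, we obtain
\begin{equation}\label{est3}
\nabla^2\Phi(v^\top,v^\top)=O(r^{-\alpha-1})\qquad\text{on }\mathcal N .
\end{equation}

{\em Step 3. Slicing.} Fix a point of $Y$ and take it as the origin of $\R^N$. Let $v_1,\dots,v_{n-2}$ be an orthonormal basis of $T_0Y$, and let $\Sigma=\{\pi(X)=0\}\subset\mathcal N$. On $\Sigma$ we have $r=|X|$. Locally $\Sigma$ is the common zero set of the functions $\langle X,v_a\rangle$. By \eqref{est1}, along $\Sigma$ their gradients $v_a^\top$ have Gram matrix $G_{ab}=\delta_{ab}+O(r^2)$, and their Hessians $\langle h,\Pi v_a\rangle$ are bounded. So $\Sigma$ is a surface with bounded second fundamental form in $\hat M$, and it is properly immersed in the punctured ball. Moreover $\langle X,v_a^\top\rangle=-\langle X,\Pi v_a\rangle=O(r^2)$. Together with \eqref{est1}, this shows that $\Sigma$ satisfies \eqref{s1}.

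For a smooth function $F$ on $\hat M$ we have, along $\Sigma$,
\[
\Delta_\Sigma F=\Delta F-\sum_{a,b}G^{ab}\nabla^2F(v_a^\top,v_b^\top)+O(|\nabla F|).
\]
Apply this to $X$ and to $\Phi$. By \eqref{eq1}, \eqref{est1}--\eqref{est3} and polarization,
\[
\Delta_\Sigma X=\Phi+O(1),\qquad\Delta_\Sigma\Phi=O(r^{-\alpha-1}).
\]
The field $\Phi$ is normal to $\Sigma$. Lemma \ref{surface} now gives $\Phi=o(r^{-\alpha})$ on $\Sigma$, which contradicts the lower bound in \eqref{growth} for $y=0$.
\end{proof}

We can now prove the main theorem. Its constant depends neither on the dimensions nor on $V$.

\begin{theorem}\label{main}
Let $\Omega$ be an open subset of $\E^N(c)$ with $c\le0$, and let $V$ be an analytic subset of $\Omega$ of dimension $n$. Let $\phi:M^n\to\E^N(c)$ be a biharmonic immersion with $\phi(M)\subset V$. If $\Omega$ contains the closed geodesic ball of radius $R$ about $\phi(p)$, then
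\[
|\Hv(p)|_{\bar g}\le 8/R .
\]
\end{theorem}

\begin{proof}
The statement is invariant under scaling, so we may assume $c\in\{0,-1\}$. Let $o=\phi(p)$, and let $B$ be a ball about $o$ with $\overline{B_R}\subset B$ and $\overline B\subset\Omega$. Let $X:\hat M\to B\setminus Z$ be as in Lemma \ref{one}, let $w$ be the function of Lemma \ref{barrier} on $\hat M$, and put $P=\{w>0\}$. It suffices to show that $P$ is empty. For then $f\le\psi$ on $(U\cap B_R)\setminus Z$, and $(*)$ and continuity give $f(p)\le\psi(o)=8n/R$.

In this proof gradients and integrals refer to $\bar g$, and integrals are taken over $X^{-1}(\overline{B_R})$, outside which $w=0$. Let $K=Z'\cap\overline{B_R}$. By (S3) and Lemmas \ref{one} and \ref{two}, $\hat M$ has finite volume, and
\begin{equation}\label{vol}
\operatorname{vol}\{\dist(X,Z)<\delta\}\le C\delta^2,\qquad
\operatorname{vol}\{\dist(X,K)<\delta\}\le C\delta^3 .
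\end{equation}
Choose a smooth function $\eta:\R^N\to[0,1]$ which is $0$ within distance $\delta$ of $K$ and $1$ beyond distance $2\delta$, with $|D\eta|\le C\delta^{-1}$ and $|D^2\eta|\le C\delta^{-2}$. We also write $\eta$ for $\eta\circ X$. Then
\begin{equation}\label{eta}
|\nabla\eta|\le C\delta^{-1},\qquad|\bar\Delta\eta|\le C(\delta^{-2}+\delta^{-1}f).
\end{equation}
We claim that
\begin{equation}\label{test}
\frac1{2n}\int_P\eta^3f^3\le\int w\,\bar\Delta(\eta^3).
\end{equation}

Let $\chi_\epsilon$ be the truncation to $[0,1]$ of $\log(\dist(X,Z)/\epsilon^2)/|\log\epsilon|$. As $\epsilon\to0$, we have $\chi_\epsilon\to1$ pointwise, and $\int|\nabla\chi_\epsilon|^2\to0$ by \eqref{vol}. By the definition of $Z'$ and compactness, $f$ and $w$ are bounded over the complement in $\overline{B_R}$ of any neighborhood of $K$. Since $w\ge0$ is subharmonic, we have the Caccioppoli inequality
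\[
\int\zeta^2|\nabla w|^2\le4\int w^2|\nabla\zeta|^2
\]
for $\zeta=\chi_\epsilon\tilde\eta$, where $\tilde\eta$ is defined like $\eta$ with $\delta/2$ in place of $\delta$. Letting $\epsilon\to0$, we see that $\nabla w$ is square integrable on the support of $\eta$. Testing \eqref{sub} with $\chi_\epsilon\eta^3$ gives
\[
\frac1{2n}\int_P\chi_\epsilon\eta^3f^3\le\int\chi_\epsilon w\,\bar\Delta(\eta^3)
+\int\bar g\big(w\nabla(\eta^3)-\eta^3\nabla w,\nabla\chi_\epsilon\big).
\]
The last integral tends to $0$ with $\epsilon$, and \eqref{test} follows.

It remains to remove $K$. The cubic power is critical in codimension three, as in the removability theorem of Brezis and V\'eron \cite{BV}. Put $P_\delta=P\cap\{\dist(X,K)\le2\delta\}$ and
\[
J_\delta=\int_P\eta^3f^3,\qquad I_\delta=\int_{P_\delta}\eta^3f^3 .
\]
Both integrals are finite. Since $w\le f$, it follows from \eqref{test}, \eqref{eta}, H\"older's inequality and \eqref{vol} that
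\begin{equation}\label{J}
J_\delta\le C\int_{P_\delta}\big(\delta^{-2}\eta f+\delta^{-1}\eta^2f^2\big)\le C\big(I_\delta^{1/3}+I_\delta^{2/3}\big),
\end{equation}
with $C$ independent of $\delta$. As $I_\delta\le J_\delta$, the numbers $J_\delta$ are bounded. By Fatou's lemma $f^3$ is integrable on $P$, and hence $I_\delta\to0$ as $\delta\to0$. Now \eqref{J} gives $\int_Pf^3=0$. Since $P$ is open and $f>0$ on $P$, the set $P$ is empty.
\end{proof}

Taking $\Omega=\E^N(c)$ and letting $R\to\infty$, we obtain the following answer to the two conjectures.

\begin{theorem}\label{alg}
Let $M^n$ be a biharmonic submanifold of $\E^N$ or $\mathbb H^N$. If $M$ is contained in a closed real analytic subset of dimension $n$, in particular if it is contained in a real algebraic variety of dimension $n$, then $M$ is minimal.
\end{theorem}

\begin{remark}
A semialgebraic set and its Zariski closure have the same dimension. So Theorem \ref{alg} applies to every germ of a submanifold parametrized by polynomial, rational or algebraic functions. It does not apply to every analytic germ, since such a germ need not lie in a closed analytic set of the same dimension.
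\end{remark}

\begin{remark}
A harmonic normal field on an algebraic surface can be unbounded at a singular point. On the complex curve $X=(z^2,z^3)$ in $\mathbb C^2$, the field $(-3,2/\bar z)$ is normal and harmonic, and grows like $r^{-1/2}$. Thus the equation $\Delta X=\Phi+O(1)$ is essential in Lemma \ref{surface}.
\end{remark}

\section{Complete proper biharmonic submanifolds in Hilbert space}

For an immersion $X$ of an $n$-manifold into the real Hilbert space $\ell^2$, the mean curvature vector field is given, as in $\E^N$, by $\Delta X=n\Hv$. The immersion is biharmonic if $\Delta\Hv=0$.

We will prescribe a metric on the unit disc $\mathbb D\subset\mathbb C$ and find a biharmonic map whose Laplacian is orthogonal to its differential. We then add a holomorphic map to make the total map isometric. The last step uses the classical fact, going back to Calabi \cite{Ca}, that a conformal factor which is a power series in $|z|^2$ with positive coefficients is induced by a holomorphic map into Hilbert space.

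Put
\[
\gamma_m=\frac1{(m+2)\log^2(m+2)},\qquad m\ge0 .
\]
This sequence is decreasing and summable, and $\gamma_j\le C\gamma_m$ for $j\ge m/2$. Hence
\begin{equation}\label{conv}
\sum_{j=0}^m\gamma_j\gamma_{m-j}\le C\gamma_m .
\end{equation}
Write $z=re^{i\theta}$ and $x=r^2$, and give $\mathbb D$ the metric
\begin{equation}\label{metric}
g=\lambda(x)|dz|^2,\qquad\lambda(x)=\sum_{m\ge1}m^2\gamma_mx^{m-1}.
\end{equation}
This metric is complete. Indeed, if $k$ is the integer part of $1/(1-x)$, then $x^{m-1}\ge1/e$ for $1\le m\le k$. So $\lambda\ge C^{-1}k^2/\log^2k$ for $x$ near $1$. Thus $\sqrt\lambda\ge C^{-1}\big((1-r)|\log(1-r)|\big)^{-1}$, which is not integrable at $r=1$.

We regard the space $\ell^2_{\mathbb C}$ of square summable complex sequences as a real Hilbert space.

\begin{lemma}\label{map}
Let $\Theta(z)=(\sqrt{\gamma_l}\,z^l)_{l\ge0}$. There is a bounded real analytic map $F:\mathbb D\to\ell^2_{\mathbb C}$ such that $\Delta_gF=\Theta$ and
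\[
\langle dF,dF\rangle=\Big(\sum_{m\ge1}\mu_mx^{m-1}\Big)|dz|^2,\qquad|\mu_m|\le C_2m^2\gamma_m,
\]
for some constant $C_2$.
\end{lemma}

\begin{proof}
Define real numbers $c_{l,j}$ by $c_{0,0}=0$ and
\begin{align}
c_{l,j}&=\frac{j\gamma_j}{4(j+l)}&&(l\ge0,\ j\ge1),\label{c1}\\
c_{m,0}&=-\frac1{\gamma_m}\sum_{j=1}^m\frac{j(m+j)}{4m^2}\gamma_j\gamma_{m-j}&&(m\ge1).\label{c2}
\end{align}
By \eqref{conv} the numbers $c_{m,0}$ are bounded. Hence there is $C_1$ such that
\begin{equation}\label{cb}
|c_{l,j}|\le C_1\gamma_j\qquad\text{for all } l,j\ge0 .
\end{equation}
Let $F=(F_l)_{l\ge0}$, where
\[
F_l=\sqrt{\gamma_l}\,z^lp_l(x),\qquad p_l(x)=\sum_{j\ge0}c_{l,j}x^j .
\]
By \eqref{cb} the functions $p_l$ are uniformly bounded on $[0,1)$, so $F$ is bounded. Moreover $F$ is a power series in $z,\bar z$ with bounded coefficients in $\ell^2_{\mathbb C}$. So it is real analytic on $\mathbb D$ and may be differentiated term by term.

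Since $4\partial_z\partial_{\bar z}(z^lx^j)=4j(j+l)z^lx^{j-1}$, \eqref{c1} gives $4\partial_z\partial_{\bar z}F=\lambda\Theta$. That is, $\Delta_gF=\Theta$.

Next we show that $\langle\Theta,dF\rangle=0$. We have $\langle\Theta,\partial_\theta F\rangle=0$ because the $p_l$ are real. Also
\[
\langle\Theta,r\partial_rF\rangle=\sum_{l,j\ge0}(l+2j)\gamma_lc_{l,j}x^{l+j}.
\]
The constant term is zero. For $m\ge1$ the coefficient of $x^m$ is
\[
m\gamma_mc_{m,0}+\sum_{j=1}^m(m+j)\gamma_{m-j}\frac{j\gamma_j}{4m},
\]
which is zero by \eqref{c2}.

Since $\Delta_gF$ is orthogonal to $dF$, the Hopf differential of $F$, that is, the $(2,0)$-part $q(z)\,dz^2$ of $\langle dF,dF\rangle$, is holomorphic. It is invariant under rotations of $\mathbb D$, because a rotation changes $F$ by a unitary transformation. So $z^2q(z)$ is constant, and therefore zero. Hence $\langle dF,dF\rangle=x^{-1}|\partial_\theta F|^2|dz|^2$. Write
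\[
|\partial_\theta F|^2=\sum_{l\ge1}l^2\gamma_lx^lp_l(x)^2=\sum_{m\ge1}\mu_mx^m .
\]
By \eqref{cb} and two applications of \eqref{conv},
\[
|\mu_m|\le C_1^2m^2\sum_{l+i+j=m}\gamma_l\gamma_i\gamma_j\le C_2m^2\gamma_m .\qedhere
\]
\end{proof}

\begin{theorem}\label{hilbert}
For every $n\ge2$, the Hilbert space $\ell^2$ contains a complete, embedded, real analytic biharmonic submanifold of dimension $n$ whose mean curvature vector field vanishes nowhere. For $n=2$ it can be chosen bounded.
\end{theorem}

\begin{proof}
Choose $\epsilon>0$ with $\epsilon^2C_2\le1/2$, and put
\[
d_m=\Big(\gamma_m-\frac{\epsilon^2\mu_m}{m^2}\Big)^{1/2},\qquad G(z)=(d_mz^m)_{m\ge1}.
\]
By Lemma \ref{map}, $\gamma_m/2\le d_m^2\le3\gamma_m/2$. So $G$ is a bounded holomorphic map into $\ell^2_{\mathbb C}$. Define
\[
X=(\epsilon F,G):\mathbb D\to\ell^2_{\mathbb C}\oplus\ell^2_{\mathbb C}\cong\ell^2 .
\]
The metric induced by $X$ is
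\[
\sum_{m\ge1}(\epsilon^2\mu_m+m^2d_m^2)x^{m-1}|dz|^2,
\]
which is the complete metric $g$ of \eqref{metric}. The map $X$ is bounded and real analytic. It is an embedding, because one of its components is $d_1z$ with $d_1>0$. Its mean curvature vector field is given by
\[
2\Hv=\Delta_gX=(\epsilon\Theta,0).
\]
This map is holomorphic, so $\Delta_g\Hv=0$. Its first component is the nonzero constant $\epsilon\sqrt{\gamma_0}$, so it vanishes nowhere. For $n>2$, take the product of this surface with $\E^{n-2}$.
\end{proof}

The example has a consequence in finite dimensions, which should be compared with Theorem \ref{alg}.

\begin{corollary}\label{jets}
For every $k$ there are an integer $N$ and a surface in $\E^N$, the graph of a polynomial map on $\mathbb C=\R^2$, such that $\Hv(0)\ne0$ and $\Delta\Hv=O(|z|^k)$ as $z\to0$.
\end{corollary}

\begin{proof}
Take the Taylor polynomial of $X$ at $0$ of degree $k+3$. Its coefficients span a finite-dimensional subspace of $\ell^2$, and its image is a graph because of the component $d_1z$. It differs from $X$ by $O(|z|^{k+4})$, and $\Delta\Hv$ is a smooth function of the derivatives of order at most four of an immersion.
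\end{proof}

\begin{remark}
Many partial results on Chen's conjecture are proved by differentiating the biharmonic equation several times and eliminating variables. By Corollary \ref{jets}, no number of differentiations that is independent of the codimension can force $\Hv$ to vanish at a point, even for algebraic surfaces.
\end{remark}

\end{document}
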